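# A short proof of the shrinkage formula for predicted principal component scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the number of variables is comparable to the sample size, the principal component (PC) scores of new observations are systematically smaller than those of the training sample. Lee, Zou and Wright found the limiting shrinkage factor under the spiked population model by first determining the angles between sample and population eigenvectors. We show that the angles are not needed. The variance of a predicted score can be read from the derivative of a sample eigenvalue when the population covariance $\Sigma$ is replaced by $\Sigma+t\Sigma^2$, and the asymptotic bias of the eigenvalue is stationary along this path. The required eigenvalue limit is also proved, and the only result quoted from random matrix theory is the norm bound for pure noise. The proof keeps the original fourth-moment assumption and allows repeated spikes.

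## 1. Introduction

Principal component analysis (PCA) is often fitted to one sample and then applied to another. In genetics, for instance, the ancestry of a new subject may be inferred by projecting the subject's genotypes onto eigenvectors computed from a reference panel. If the number of variables $p$ is comparable to the sample size $n$, these predicted scores lie closer to zero than the scores of the panel itself.

The usual framework for this phenomenon is the spiked population model of Johnstone [8], with $p/n\to\gamma$. Baik and Silverstein [2] obtained the limits of the leading sample eigenvalues. Paul [13] and Nadler [11] obtained the limiting angles between sample and population eigenvectors under Gaussian noise. Lee, Zou and Wright [10] extended the angle formula to entries with four moments and deduced their main theorem: for a spike $\lambda>1+\sqrt\gamma$, predicted scores shrink by the factor $(\lambda-1)/(\lambda+\gamma-1)$.

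Other routes to the eigenvalue and angle limits were given by Benaych-Georges and Nadakuditi [4], using determinants, by Johnstone and Yang [9], using Schur complements, and by Noiry [12], using spectral measures. Bandeira, Cipolloni, Schröder and van Handel [3] deduced the overlap of a top eigenvector from the response of the top eigenvalue to a change in the spike. For the generalized spiked model of Bai and Yao [1], Dey and Lee [5] showed that the shrinkage factor is the ratio of the population eigenvalue to the limiting sample eigenvalue.

In this paper, we reach that ratio directly. If the nonspiked population eigenvalues equal $\zeta$, a sufficiently large spike $\lambda$ produces a sample eigenvalue near

$$
\lambda+\frac{\gamma}{1/\zeta-1/\lambda}. \tag{1}
$$

Replacing $\Sigma$ by $\Sigma+t\Sigma^2$ lowers the reciprocal of every population eigenvalue by $t$, to first order. The second term of (1) is therefore stationary, and the derivative of (1) is $\lambda^2$. On the other hand, the derivative of the sample eigenvalue is the mean square of the training scores times the variance of a predicted score. The product of these two quantities thus tends to $\lambda^2$, which is the shrinkage formula.

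Section 2 states the results. Section 3 compares the argument with earlier ones and identifies what is borrowed. Section 4 contains the proofs.

## 2. Method

### 2.1. General setting

We write $\|M\|$ for the operator norm and $\ell_v(M)$ for the $v$th largest eigenvalue of a symmetric matrix $M$. Convergence in probability is denoted by $\stackrel{p}{\to}$. The model is that of [10].

**Assumption 1.** The $p\times n$ data matrix is $X=[x_1,\dots,x_n]=E\Lambda^{1/2}Z$, where $E=[e_1,\dots,e_p]$ is orthogonal and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$. The entries of $Z$ are i.i.d. from a fixed law with mean $0$, variance $1$ and fourth moment $\kappa<\infty$. The spikes $\lambda_1\ge\dots\ge\lambda_m>1$ are fixed, $\lambda_i=1$ for $i>m$, and $p/n\to\gamma\in[0,\infty)$ as $n\to\infty$.

Let $\Sigma=E\Lambda E^T$ and $S=XX^T/n$. The eigenvalues of $S$ are $d_1\ge d_2\ge\cdots$, and orthonormal eigenvectors $u_1,u_2,\dots$ are chosen as measurable functions of $S$. The $v$th PC score of sample $j$ is $p_{vj}=u_v^Tx_j$. For an independent observation $x_{\rm new}$ from the same population, the predicted score is $q_v=u_v^Tx_{\rm new}$.

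Put $b=(1+\sqrt\gamma)^2$. Yin, Bai and Krishnaiah [16] proved that $\|ZZ^T/n\|\to b$ almost surely when $\gamma>0$ and $Z$ is the corner of an infinite i.i.d. array with the moments above. We use only the consequence

$$
\mathbb P(\|ZZ^T/n\|>c)\to0\qquad\text{for every }c>b. \tag{2}
$$

This also holds for $\gamma=0$: append independent rows until there are $\lceil\varepsilon n\rceil$, which cannot decrease the norm, and take $\varepsilon$ small.

### 2.2. Sample eigenvalues and eigenvectors

For $\lambda>1$, define

$$
\rho(\lambda)=
\begin{cases}
\lambda+\gamma\lambda/(\lambda-1), & \lambda>1+\sqrt\gamma,\\
b, & \lambda\le1+\sqrt\gamma.
\end{cases}
$$

This function is continuously differentiable, with $\rho'(\lambda)=\max\{0,\,1-\gamma/(\lambda-1)^2\}$. It maps $(1+\sqrt\gamma,\infty)$ increasingly onto $(b,\infty)$.

**Lemma 1.** *Under Assumption 1, for each $v\le m$:*

(i) $d_v\stackrel{p}{\to}\rho(\lambda_v)$;

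(ii) $\mathbb E(d_v)\to\rho(\lambda_v)$.

Part (i) is the in-probability form of the theorem of Baik and Silverstein [2], and we prove it from (2). Part (ii) is needed because the shrinkage factor is defined through expectations. All information about eigenvectors will come from the next lemma.

**Lemma 2.** *Let $K$ and $L$ be random symmetric $n\times n$ matrices, and fix $v$. Suppose that*

$$
\ell_l(K+tL)\stackrel{p}{\to}f_l(t)
$$

*for every $l\le v$ and every $t$ in a fixed neighborhood of $0$, where each $f_l$ is nonrandom and differentiable at $0$. If $w_1,\dots,w_v$ are orthonormal and $Kw_l=\ell_l(K)w_l$, then $w_v^TLw_v\stackrel{p}{\to}f_v'(0)$.*

The proofs are in Sections 4.3 and 4.4.

### 2.3. Sample and predicted PC scores

Define the normalized population and sample score vectors by

$$
y_v=X^Te_v/\sqrt{n\lambda_v},\qquad w_v=X^Tu_v/\sqrt{nd_v}.
$$

The two theorems below carry the same numbers as in [10], and the first also contains Lemma 2(ii) of that paper. The first is not used to prove the second. We include it because it takes only a few more lines.

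**Theorem 1.** *Under Assumption 1, if $v\le m$ and $\lambda_v$ has multiplicity one, then*

$$
\langle y_v,w_v\rangle^2\stackrel{p}{\to}\rho'(\lambda_v),
\qquad
\langle e_v,u_v\rangle^2\stackrel{p}{\to}\frac{\lambda_v\rho'(\lambda_v)}{\rho(\lambda_v)}.
$$

*In particular, both limits vanish when $\lambda_v\le1+\sqrt\gamma$.*

The main result is the shrinkage formula. The multiplicity-one hypothesis of [10] is not required.

**Theorem 2.** *Under Assumption 1, if $\lambda_v>1+\sqrt\gamma$, then for every $j$,*

$$
\mathbb E(p_{vj}^2)\to\rho(\lambda_v),\qquad
\mathbb E(q_v^2)\to\frac{\lambda_v^2}{\rho(\lambda_v)}.
$$

*Consequently,*

$$
\sqrt{\frac{\mathbb E(q_v^2)}{\mathbb E(p_{vj}^2)}}\to
\frac{\lambda_v}{\rho(\lambda_v)}=\frac{\lambda_v-1}{\lambda_v+\gamma-1}.
$$

The proofs are in Sections 4.7 and 4.8.

## 3. Discussion and conclusions

The proof in [10] quotes the Baik–Silverstein theorem, the Marčenko–Pastur law and the limits of the extreme noise eigenvalues. It then treats the eigenvector in three steps. A perturbation lemma locates its direction within the spiked subspace. A squared resolvent at the random point $d_v$ gives the length of that component. An integral evaluated in [13] makes the length explicit. The account in [9] proves the eigenvalue limit directly but retains these steps. The route of [12] instead needs convergence of resolvent entries at complex arguments, followed by a residue calculation.

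Here the eigenvector analysis is replaced by one inequality, (5), and the cancellation in (1). The remaining eigenvalue problem is solved at fixed real points by a quadratic equation. No limiting spectral distribution, complex analysis or eigenvector perturbation bound is used. The quoted bound (2) involves neither spikes nor eigenvectors, and it is also an input to [9, 10]. We additionally prove Lemma 1(ii), which is used in [10] without a uniform integrability argument.

The individual tools are not new:

- Lemma 2 is the Hellmann–Feynman formula combined with the convexity argument often called Griffiths' lemma. Its closest precedent here is [3], where the perturbation strengthens the top spike. Our proof of Theorem 1 follows that idea.
- The reduction to an $m\times m$ matrix is a counting (Birman–Schwinger) form of the reductions in [4, 9, 13].
- The leave-one-out identity in Section 4.6 is standard; see Silverstein and Bai [14] and Yaskov [15].
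- The stopping argument for Lemma 1(ii) is that of Hoffmann-Jørgensen [7].

The step we have not seen elsewhere is the choice of the path $\Sigma+t\Sigma^2$. Perturbing individual spikes yields overlaps, which must then be assembled into $u_v^T\Sigma u_v$, with tied spikes treated separately. Our path yields $u_v^T\Sigma u_v$ at once and preserves ties.

The path also explains the form of the result of Dey and Lee [5]. For a general distribution $H$ of nonspiked eigenvalues, (1) becomes $\lambda+\gamma\int(1/\zeta-1/\lambda)^{-1}\,dH(\zeta)$, and the same cancellation occurs inside the integral. We do not reprove their more general theorem.

## 4. Proofs

### 4.1. Notation

Take $n\ge m$. The vectors $y_1,\dots,y_p\in\mathbb R^n$ are the rows of $Z/\sqrt n$, so they are independent. Set

$$
K=\frac{X^TX}{n}=\sum_{i=1}^p\lambda_iy_iy_i^T=AA^T+N,
$$

where $A=[\sqrt{\lambda_1}\,y_1,\dots,\sqrt{\lambda_m}\,y_m]$ and $N=\sum_{i>m}y_iy_i^T$. For $v\le m$, the $w_v$ are orthonormal eigenvectors of $K$, with

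$$
\ell_v(K)=d_v,\qquad Xw_v=\sqrt{nd_v}\,u_v. \tag{3}
$$

If some of these $d_v$ vanish, choose the corresponding $w_v$ orthonormal in the kernel of $X$. Then (3) still holds.

For a fixed $x>b$, put $c=(b+x)/2$ and $\Omega=\{\|N\|\le c\}$. By (2), $\mathbb P(\Omega)\to1$. Define $G=(xI-N)^{-1}$ on $\Omega$ and $G=0$ otherwise, and let $g=g(x)=n^{-1}\operatorname{tr}G$. Then $G$ is independent of $A$, and $\|G\|\le1/(x-c)$. The eigenvalues of $N$ are denoted by $\mu_1,\dots,\mu_n\ge0$.

### 4.2. Propositions

The following two facts are proved in Sections 4.5 and 4.6.

**Proposition 1.** *Let $C$ be a random symmetric $n\times n$ matrix, independent of $(y_i,y_j)$, with $\|C\|\le c_0$ for a constant $c_0$. Then*

$$
\mathbb E\bigl(y_i^TCy_j-\delta_{ij}\,n^{-1}\operatorname{tr}C\bigr)^2\le(\kappa+1)c_0^2/n.
$$

**Proposition 2.** *If $\theta>1+\sqrt\gamma$, then $g(\rho(\theta))\stackrel{p}{\to}1/\theta$.*

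### 4.3. Proof of Lemma 1

#### 4.3.1. Part (i) when $\lambda_v>1+\sqrt\gamma$

Fix $\theta>1+\sqrt\gamma$ and let $x=\rho(\theta)$. On $\Omega$,

$$
G^{1/2}(xI-K)G^{1/2}=I-(G^{1/2}A)(G^{1/2}A)^T.
$$

Congruent symmetric matrices have the same number of negative eigenvalues. Hence, on $\Omega$, we have $d_v>x$ if and only if $\ell_v(A^TGA)>1$. By Propositions 1 and 2, the $m\times m$ matrix $A^TGA$ converges in probability to $\operatorname{diag}(\lambda_1,\dots,\lambda_m)/\theta$. Thus, for every $v\le m$,

$$
\mathbb P\bigl(d_v>\rho(\theta)\bigr)\to
\begin{cases}
1, & \theta<\lambda_v,\\
0, & \theta>\lambda_v.
\end{cases} \tag{4}
$$

If $\lambda_v>1+\sqrt\gamma$, letting $\theta$ approach $\lambda_v$ from each side proves (i).

#### 4.3.2. Part (i) when $1<\lambda_v\le1+\sqrt\gamma$

This case, in which $\gamma>0$, is not needed for Theorem 2. Letting $\theta\downarrow1+\sqrt\gamma$ in (4) gives $d_v\le b+o_p(1)$.

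Suppose that $\mathbb P(d_v\le b-\varepsilon)$ does not tend to zero for some $\varepsilon>0$. On this event, at most $v-1$ of the $\mu_j$ exceed $b-\varepsilon$, because $K-N$ is positive semidefinite. On its intersection with $\Omega$, for fixed $x'>x>b$,

$$
g(x)-g(x')=\frac1n\sum_{j=1}^n\frac{x'-x}{(x-\mu_j)(x'-\mu_j)}
\le\frac{x'-x}{\varepsilon^2}+O(1/n).
$$

Proposition 2 now gives $1/\theta-1/\theta'\le\{\rho(\theta')-\rho(\theta)\}/\varepsilon^2$ whenever $\theta'>\theta>1+\sqrt\gamma$. Hence $\rho'(\theta)\ge\varepsilon^2/\theta^2$. This contradicts $\rho'(\theta)\to0$ as $\theta\downarrow1+\sqrt\gamma$.

#### 4.3.3. Part (ii)

Fix $r>\rho(\lambda_1)$, and set $B=\{d_1>r\}$ and $\delta=\mathbb E(d_1\mathbf 1_B)$. Then $\delta\le\operatorname{tr}\Sigma<\infty$, and $\mathbb P(B)\to0$ by (i). Since $0\le d_v\le d_1$, bounded convergence off $B$ reduces (ii) to showing that $\delta\to0$.

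Let $M=\lambda_1\max_i\|y_i\|^2$. Each $\|y_i\|^2$ has mean $1$ and variance $(\kappa-1)/n$, so

$$
\mathbb E(M^2)\le2\lambda_1^2\Bigl\{1+\sum_{i=1}^p\mathbb E(\|y_i\|^2-1)^2\Bigr\}=O(1).
$$

Let $\tau$ be the first $i$ for which $\|\sum_{l\le i}\lambda_ly_ly_l^T\|>r$. The summands are positive semidefinite, so the events $\{\tau=i\}$, $i\le p$, partition $B$. On $\{\tau=i\}$,

$$
d_1\le r+M+\Bigl\|\sum_{l>i}\lambda_ly_ly_l^T\Bigr\|.
$$

The last norm is independent of $\{\tau=i\}$, and its mean is at most $\mathbb E(d_1)\le r+\delta$. Taking expectations, summing over $i$ and applying the Cauchy–Schwarz inequality gives

$$
\delta\le(2r+\delta)\,\mathbb P(B)+\{\mathbb E(M^2)\,\mathbb P(B)\}^{1/2}.
$$

Therefore $\delta\to0$. ∎

### 4.4. Proof of Lemma 2

Ky Fan's principle [6] states that the sum of the $k$ largest eigenvalues of a symmetric matrix $M$ is the maximum of $\sum_{l\le k}a_l^TMa_l$ over orthonormal vectors $a_1,\dots,a_k$. For $k\le v$, put $T_k=\sum_{l\le k}w_l^TLw_l$ and $F_k=\sum_{l\le k}f_l$. Taking $a_l=w_l$ gives

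$$
\sum_{l\le k}\ell_l(K+tL)\ge\sum_{l\le k}\ell_l(K)+tT_k. \tag{5}
$$

Apply (5) at $t$ and $-t$, for a fixed small $t>0$, to obtain

$$
\frac{F_k(0)-F_k(-t)}{t}-o_p(1)\le T_k\le\frac{F_k(t)-F_k(0)}{t}+o_p(1).
$$

As $t$ is arbitrarily small, $T_k\stackrel{p}{\to}F_k'(0)$. Hence $w_v^TLw_v=T_v-T_{v-1}\stackrel{p}{\to}f_v'(0)$, where $T_0=0$. ∎

### 4.5. Proof of Proposition 1

Condition on $C=(c_{rs})$ and expand the square. For $i\ne j$, the conditional expectation is $n^{-2}\sum_{r,s}c_{rs}^2$. For $i=j$, it is

$$
n^{-2}\Bigl\{(\kappa-1)\sum_rc_{rr}^2+2\sum_{r\ne s}c_{rs}^2\Bigr\}.
$$

The bound follows because $\kappa\ge1$ and $\sum_{r,s}c_{rs}^2\le nc_0^2$. ∎

### 4.6. Proof of Proposition 2

Let $x=\rho(\theta)$. For $i>m$, put $N_i=N-y_iy_i^T$. Define $G_i=(xI-N_i)^{-1}$ if $\|N_i\|\le c$, and $G_i=0$ otherwise, so that $G_i$ is independent of $y_i$. Write $a_i=y_i^TG_iy_i$ and $s_i=y_i^TGy_i$.

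On $\Omega$, both $\|N_i\|$ and $\|y_i\|^2$ are at most $c$, and $G-G_i=Gy_iy_i^TG_i$. It follows that

$$
s_i-a_i=s_ia_i,\qquad
|\operatorname{tr}G-\operatorname{tr}G_i|\le\frac{c}{(x-c)^2},\qquad
0\le s_i\le\frac{c}{x-c}.
$$

The first relation can be rewritten as

$$
(1-g)s_i-g=(a_i-g)(1+s_i). \tag{6}
$$

By the other two relations and Proposition 1, $\mathbb E\{\mathbf 1_\Omega|a_i-g|(1+s_i)\}=O(n^{-1/2})$ uniformly in $i$. Also, on $\Omega$,

$$
n^{-1}\sum_{i>m}s_i=n^{-1}\operatorname{tr}(NG)=xg-1.
$$

Sum (6) over $i>m$ and divide by $n$. Since $g$ is bounded and $(p-m)/n\to\gamma$, we obtain

$$
(1-g)(xg-1)-\gamma g\stackrel{p}{\to}0.
$$

Put $h(x)=xg(x)$. Multiplying by $-x$ and using $x+1-\gamma=\theta+x/\theta$ gives

$$
\{h(x)-\theta\}\{h(x)-x/\theta\}\stackrel{p}{\to}0. \tag{7}
$$

It remains to exclude the root $\theta$. Since $x/\theta=1+\gamma/(\theta-1)<\theta$, (7) shows that $h(\rho(\theta))\le\theta+o_p(1)$ for every $\theta>1+\sqrt\gamma$. Choose $\theta_0\in(1+\sqrt\gamma,\theta)$. Each term of $n^{-1}\sum_jx/(x-\mu_j)$ is nonincreasing in $x>\|N\|$, so with probability tending to one,

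$$
h(\rho(\theta))\le h(\rho(\theta_0))\le\theta_0+o_p(1).
$$

Thus $h(x)$ stays away from $\theta$, and (7) forces $h(x)\stackrel{p}{\to}x/\theta$. That is, $g\stackrel{p}{\to}1/\theta$. ∎

### 4.7. Proof of Theorem 1

Take $L=y_vy_v^T$. Then $K+tL$ is the matrix $K$ for the model with $\lambda_v$ replaced by $\lambda_v+t$. For small $t$, multiplicity one ensures that the order of the spikes is unchanged. By Lemma 1(i), Lemma 2 applies with $f_v(t)=\rho(\lambda_v+t)$ and with $f_l$ constant for $l<v$. Hence $\langle y_v,w_v\rangle^2\stackrel{p}{\to}\rho'(\lambda_v)$.

Multiplying the second identity in (3) by $e_v^T$ gives $\sqrt{\lambda_v}\,\langle y_v,w_v\rangle=\sqrt{d_v}\,\langle e_v,u_v\rangle$. The second limit now follows from Lemma 1(i). ∎

### 4.8. Proof of Theorem 2

Permuting the samples leaves $S$, and hence $u_v$, unchanged. The scores $p_{v1},\dots,p_{vn}$ therefore have a common law. Since $n^{-1}\sum_jp_{vj}^2=d_v$, Lemma 1(ii) gives

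$$
\mathbb E(p_{vj}^2)=\mathbb E(d_v)\to\rho(\lambda_v).
$$

For the predicted score, take $L=X^T\Sigma X/n=\sum_i\lambda_i^2y_iy_i^T$. By (3),

$$
w_v^TLw_v=d_v\,u_v^T\Sigma u_v. \tag{8}
$$

For $|t|<1/(2\lambda_1)$, the map $s\mapsto s+ts^2$ is positive and strictly increasing on $[1,\lambda_1]$. Thus $(K+tL)/(1+t)$ is the matrix $K$ for the model with ordered spikes $(\lambda_l+t\lambda_l^2)/(1+t)$. For small $t$, the first $v$ of these exceed $1+\sqrt\gamma$. By Lemma 1(i), for $l\le v$,

$$
\ell_l(K+tL)\stackrel{p}{\to}f_l(t)
=\lambda_l+t\lambda_l^2+\gamma\Bigl(\frac1{1+t}-\frac1{\lambda_l+t\lambda_l^2}\Bigr)^{-1}.
$$

Both fractions in the parentheses have derivative $-1$ at $t=0$, so $f_l'(0)=\lambda_l^2$. Lemma 2 and (8) give

$$
d_v\,u_v^T\Sigma u_v\stackrel{p}{\to}\lambda_v^2.
$$

Hence $\mathbb E(q_v^2\mid X)=u_v^T\Sigma u_v\stackrel{p}{\to}\lambda_v^2/\rho(\lambda_v)$. This variable lies in $[1,\lambda_1]$, so bounded convergence gives $\mathbb E(q_v^2)\to\lambda_v^2/\rho(\lambda_v)$. Dividing by $\mathbb E(p_{vj}^2)$ and taking square roots completes the proof. ∎
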